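\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{problem}{Problem}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[The two Noether problems]{The noncommutative and classical Noether problems agree for almost all representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic zero and $G\subset GL_n(k)$ a finite group such that $\Frac(A_n(k))^G\cong\Frac(A_n(k))$, where $A_n(k)$ is the Weyl algebra. For algebraically closed $k$ we show that $k(x_1,\dots,x_n)^G$ becomes rational after adjoining $n$ variables. This strengthens a theorem of Tikaradze, who obtained stable rationality in large positive characteristic for $G\subset GL_n(\Z)$. It follows that the noncommutative and classical Noether problems have the same answer for all but finitely many faithful representations of a given group. For an abelian group in its regular representation, we prove that the two problems are equivalent over every field of characteristic zero.
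\end{abstract}

\maketitle

Let $k$ be a field of characteristic zero, and let $V$ be a faithful $n$-dimensional representation of a finite group $G$. Noether's problem asks whether $k(V)^G$ is rational, that is, purely transcendental over $k$. Swan \cite{Sw} found counterexamples over $\mathbb Q$, Lenstra \cite{L} solved the problem for regular representations of abelian groups, and Saltman \cite{S} found counterexamples over algebraically closed fields. By the no-name lemma, $k(V)^G$ is purely transcendental over $k(V_0)^G$ for every faithful subrepresentation $V_0\subset V$. In particular, stable rationality of $k(V)^G$ depends only on $G$ and $k$.

The group $G$ also acts on the Weyl algebra $A_n(k)$ of differential operators on $V$. Alev and Dumas \cite{AD} raised the following question. Here and below, $\Frac$ denotes the skew field of fractions, and isomorphisms are $k$-linear unless stated otherwise.

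\begin{problem}[Noncommutative Noether problem]
Are the skew fields $\Frac(A_n(k))^G$ and $\Frac(A_n(k))$ isomorphic?
\end{problem}

The answer is yes for complex reflection groups \cite{EFOS} and, by Futorny and Schwarz \cite{FS}, whenever $k(V)^G$ is rational. The strongest converse we know of is due to Tikaradze \cite{T1}: if $k=\mathbb C$, $G\subset GL_n(\Z)$ and the answer is yes, then $\overline{\mathbb F}_p(x_1,\dots,x_n)^G$ is stably rational for all large primes $p$. Whether the two problems are equivalent is recorded as open in \cite{Sc}.

Our first theorem gives a conclusion over the ground field itself, for every linear group and indeed for every symplectic one. Let $k(x,\xi)=k(x_1,\dots,x_n,\xi_1,\dots,\xi_n)$ carry the standard Poisson bracket, and let $D(X)$ be the ring of differential operators on $X$.

\begin{theorem}\label{main}
Let $k$ be algebraically closed of characteristic zero.
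\begin{enumerate}
\item Let $G\subset Sp_{2n}(k)$ be a finite group with $\Frac(A_n(k))^G\cong\Frac(A_n(k))$. Then $k(x,\xi)^G\cong k(x,\xi)$ as Poisson fields. In particular, if $G\subset GL_n(k)$, then $k(x_1,\dots,x_n)^G(t_1,\dots,t_n)$ is rational over $k$.
\item Let $X,Y$ be smooth irreducible affine varieties of dimension $n$ with $\Frac(D(X))\cong\Frac(D(Y))$. Then $k(T^*X)\cong k(T^*Y)$ as Poisson fields. In particular, $X\times\mathbb A^n$ is birational to $Y\times\mathbb A^n$.
\end{enumerate}
\end{theorem}

The theorem of \cite{T1} follows from (1) by spreading out. Our second theorem allows any ground field of characteristic zero.

\begin{theorem}\label{abelian}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item If $T$ is an $n$-dimensional $k$-torus and $\Frac(D(T))\cong\Frac(A_n(k))$, then $T$ is stably rational over $k$.
\item If $G$ is abelian and $\Frac(A_n(k))^G\cong\Frac(A_n(k))$, then $k(V)^G$ is stably rational over $k$.
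\item If $G$ is abelian and $V$ is its regular representation, then $\Frac(A_n(k))^G\cong\Frac(A_n(k))$ if and only if $k(V)^G$ is rational over $k$.
\end{enumerate}
\end{theorem}

For example, take $k=\mathbb Q$ and the regular representation of a cyclic group of prime order $\ell$. By (3) and a theorem of Plans \cite{Pl}, the noncommutative problem has a positive answer exactly when $\ell\le 43$ or $\ell\in\{61,67,71\}$. By (3) and \cite{L}, it has a negative answer over $\mathbb Q$ for the cyclic group of order $8$, although the corresponding field of invariants is rational over every finite field.

\begin{corollary}\label{almost}
Assume that $k$ is algebraically closed or that $G$ is abelian. If $k(V)^G$ is not stably rational, then both problems have a negative answer for every faithful representation of $G$. If it is stably rational, then both have a positive answer for all but finitely many isomorphism classes of faithful representations.
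\end{corollary}

We do not decide whether the two answers can differ for one of the remaining representations, nor whether Theorem \ref{abelian}(2) holds for nonabelian groups over nonclosed fields.

The proof of Theorem \ref{main} passes to the center in characteristic $p$, as do Premet \cite{P} and Tikaradze \cite{T1}. The Poisson bracket on the center, and the idea of returning to characteristic zero through degree bounds, come from work of Tsuchimoto \cite{Ts} and Belov-Kanel and Kontsevich \cite{BK} on polynomial maps. See also \cite{T2} for the biregular counterpart of Theorem \ref{main}(2), and \cite{K} for a conjectural relation between skew fields and birational symplectomorphisms. What we add is a degree bound, independent of $p$, for \emph{fractions} of differential operators. The proof of Theorem \ref{abelian} takes place entirely in characteristic zero. It carries the divisor argument of Swan, Voskresenskii and Lenstra \cite{Sw,V,L} over to skew fields, the main point being that an automorphism of a Weyl skew field preserves effective divisors away from finitely many primes.

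We first recall some standard facts. Let $F$ be a perfect field, and let $K=F(y_1,\dots,y_n)(\eta)$ be a separable extension of degree $s$ of a rational function field. The derivations $\partial_i=\partial/\partial y_i$ extend to $K$. We write $\cD(K)$ for the skew field of fractions of the Ore extension $K[\partial_1,\dots,\partial_n]$. If $Y$ is a smooth affine model of $K$, then $\cD(K)=\Frac(D(Y))$, with crystalline operators in positive characteristic, and $F(T^*Y)=K(\xi_1,\dots,\xi_n)$. The elements $1,\eta,\dots,\eta^{s-1}$ form both a left and a right basis of $\cD(K)$ over $\Frac(A_n(F))$. Applying the same remark to $k(V)/k(V)^G$, with $y_i\in k(V)^G$, gives the known identity \cite{FS}
\begin{equation}\label{invariants}
\Frac(A_n(k))^G=\cD(k(V)^G).
\end{equation}
If $F$ has characteristic $p$, then $\cD(K)$ has dimension $p^{2n}$ over its center $Z$, and there is a Frobenius-semilinear isomorphism of fields \cite{BMR}
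$$\iota\colon K(\xi)\to Z,\qquad \iota(f)=f^p\quad(f\in K),\qquad \iota(\xi_i)=\partial_i^p.$$
The degree of an element of $A_n(F)$ always means its total degree in the $y_i$ and $\partial_i$.

The following lemma is the degree bound.

\begin{lemma}\label{bound}
Let $F$ be algebraically closed of characteristic $p$. Suppose that the monic minimal polynomial of $\eta$ lies in $F[y][\eta]$ and has total degree at most $d$. Let $q\in\cD(K)$ be such that $q^p\in Z$. Suppose that left multiplication by $q$ has matrix $b^{-1}a$ in the right basis $(\eta^j)$, where $0\ne b\in A_n(F)$ and the entries of $a\in M_s(A_n(F))$ have degree at most $d$. Then
$$\iota^{-1}(q^p)=v^{-1}\sum_{j<s}u_j\eta^j,$$
where $v,u_j\in F[y,\xi]$ have degrees bounded in terms of $s$ and $d$ only.
\end{lemma}

\begin{proof}
Let $Z_0=\iota(F[y,\xi])$, graded so that $y_i^p$ and $\partial_i^p$ have degree one. The module $A_n(F)^s$ is free of rank $sp^{2n}$ over $Z_0$, with a basis of monomials whose exponents are less than $p$. Let $\tau$ be an indeterminate, and regard $\tau b-a$ as a $Z_0[\tau]$-linear operator by left multiplication. It sends a basis monomial of degree $\mu$ to a combination in which the coefficient of a basis monomial of degree $\nu$ has $Z_0$-degree at most $(d+\mu-\nu)/p$. The terms $\mu-\nu$ cancel in the determinant, so $\det(\tau b-a)$ has $Z_0$-degree at most $sdp^{2n-1}$.

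Put $z=q^p$, and let $\chi$ be the characteristic polynomial of $z$ in the degree $s$ extension $Z/\Frac(Z_0)$. Taking determinants on $\cD(K)$ over $\Frac(Z_0)$, we get
$$\det(\tau-q)^p=\det(\tau^p-z)=\chi(\tau^p)^{p^{2n}}.$$
Therefore
$$\det(\tau b-a)=\det(b)\,\chi(\tau^p)^{p^{2n-1}}.$$
Choose $w\in Z_0$ so that $w\chi\in Z_0[\tau]$ is primitive. By Gauss's lemma, $(w\chi(\tau^p))^{p^{2n-1}}$ divides $\det(\tau b-a)$ in $Z_0[\tau]$. So all coefficients of $w\chi$, including $w$, have degree at most $sd$.

Thus $wz$ satisfies a monic equation over $Z_0$ whose $j$-th coefficient has degree at most $jsd$. Extend the degree valuation to an algebraic closure of $\Frac(Z_0)$. Then all conjugates of $wz$ have degree at most $sd$. Likewise $\eta^p$ is integral over $Z_0$, with conjugates of degree at most $d$. Hence the traces $\Tr(wz\,\eta^{pj})$ and $\Tr(\eta^{p(i+j)})$, for $i,j<s$, are elements of $Z_0$ of bounded degree. The trace form is nondegenerate, so Cramer's rule bounds the coordinates of $wz$ in the basis $(\eta^{pj})$.
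\end{proof}

This allows us to go to characteristic $p$ and come back. Let $(\omega_{ij})$ be the matrix of commutators of $x_1,\dots,x_n,\partial_1,\dots,\partial_n$. It is also the matrix of Poisson brackets of $x_1,\dots,x_n,\xi_1,\dots,\xi_n$.

\begin{lemma}\label{transfer}
Let $k$ be algebraically closed of characteristic zero, and let $Y$ be a smooth irreducible affine variety of dimension $n$. Let $q_1,\dots,q_{2n}\in\Frac(D(Y))$ satisfy $[q_i,q_j]=\omega_{ij}$. Suppose that $\Frac(D(Y))$ has finite left dimension $r$ over the skew field $E$ generated by $k$ and the $q_i$. Then there are $z_1,\dots,z_{2n}\in k(T^*Y)$ with
$$\{z_i,z_j\}=\omega_{ij},\qquad [k(T^*Y):k(z_1,\dots,z_{2n})]\le r.$$
Moreover, the following hold.
\begin{itemize}
\item[(a)] If $Y=\mathbb A^n$ and the $q_i$ are fixed by a finite group $G\subset Sp_{2n}(k)$, then the $z_i$ can be chosen $G$-invariant.
\item[(b)] Suppose that $q_0\in\Frac(D(Y))$ commutes with $q_i$ and with $[q_{n+i},q_0]$ for $1\le i\le n$, and that $P(q_0,q_1,\dots,q_n)=0$ for a polynomial $P$ over $k$. Then the $z_i$ can be chosen together with $z_0\in k(T^*Y)$ so that $P(z_0,z_1,\dots,z_n)=0$.
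\end{itemize}
\end{lemma}

\begin{proof}
Write $k(Y)=k(y)[\eta]/(Q)$, where $Q\in k[y][\eta]$ is monic in $\eta$ with discriminant $\Delta$. In case (a) take $y=x$ and $Q=\eta$. For a ring $R$ receiving the coefficients of $Q$, put
$$D_R=\bigl(R[y,\Delta^{-1}][\eta]/(Q)\bigr)[\partial_1,\dots,\partial_n].$$
Choose a left $E$-basis $e_1=1,e_2,\dots,e_r$. For each $j$ and each $u\in\{y_i,\partial_i,\eta\}$, fix an identity
\begin{equation}\label{span}
c(q)\,e_ju=\sum_l c_l(q)\,e_l,\qquad c,c_l\in A_n(k),\quad c\ne0.
\end{equation}
For each $q_i$, including $q_0$ in case (b), fix an expression $b^{-1}a$ for its matrix in the basis $(\eta^j)$. Write the $q_i$ and $e_j$ as fractions of elements of $D_k$.

These finitely many data, together with $G$ and $P$, are defined over a finitely generated ring $S\subset k$. After localizing $S$, we may assume that $S$ is smooth over $\Z[1/2]$, that $Q$ is absolutely irreducible at every point of $\Spec S$, and that $\Delta$, the elements $c$ and all the chosen denominators are nonzero at every point.

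Fix a homomorphism $S\to F=\overline{\mathbb F}_p$. It lifts to an embedding of $S$ in the ring of Witt vectors $W=W(F)$: lift \'etale coordinates to algebraically independent elements and use Hensel's lemma. Since $D_W/pD_W=D_F$ is a domain, the $p$-adic order is a valuation on $D_W$. It extends to $\Frac(D_W)$, with valuation ring $\mathcal V$ and residue skew field $\mathcal V/p\mathcal V=\Frac(D_F)$. The $q_i$ and $e_j$ lie in $\mathcal V$, and our identities reduce modulo $p$. We denote reduction by a bar, and the center of $\Frac(D_F)$ by $Z$.

The $p^{2n}$ monomials $\bar q_1^{\alpha_1}\cdots\bar q_{2n}^{\alpha_{2n}}$ with $0\le\alpha_i<p$ are linearly independent over $Z$, because commutation with a suitable $\bar q_j$ would lower the degree of a relation. So they form a basis of $\Frac(D_F)$ over $Z$. Each $\zeta_i=\bar q_i^{\,p}$ commutes with $\bar q_1,\dots,\bar q_{2n}$, and is therefore central. In case (b) the same holds for $\zeta_0=\bar q_0^{\,p}$.

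As in \cite{BK}, for $\zeta,\zeta'\in Z$ with lifts $\tilde\zeta,\tilde\zeta'\in\mathcal V$ put
$$\{\zeta,\zeta'\}=-p^{-1}[\tilde\zeta,\tilde\zeta']\bmod p.$$
This is independent of the lifts and is an $F$-linear derivation in each argument. The congruence $[\partial^p,x^p]\equiv-p\pmod{p^2}$ in $A_1(\Z)$ gives $\{\zeta_i,\zeta_j\}=\omega_{ij}$ for $1\le i,j\le 2n$. It gives the same relations for the $y_i^p$ and $\partial_i^p$. As $Z$ is separable over the field generated by the latter, $\iota$ preserves brackets.

The elements $\zeta_1,\dots,\zeta_{2n}$ are algebraically independent over $F$. Indeed, taking brackets shows that a relation of least degree has zero partial derivatives, so it would be a $p$-th power. Hence the $\bar q_i$ generate a copy of $A_n(F)$. Its skew field of fractions $\bar E$ has dimension $p^{2n}$ over $F(\zeta_1,\dots,\zeta_{2n})$, and $c(\bar q)\ne0$ in \eqref{span}. So the left $\bar E$-space $\sum_j\bar E\bar e_j$ is stable under right multiplication by $y_i,\partial_i,\eta$. Being finite-dimensional, it is stable under the inverse of any nonzero element that stabilizes it. It contains $1$, so it is all of $\Frac(D_F)$. Comparing dimensions gives $[Z:F(\zeta_1,\dots,\zeta_{2n})]\le r$.

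It follows that the elements $z_i=\iota^{-1}(\zeta_i)$ satisfy the conclusion of the lemma over $F$. For (a), note that $\iota$ is $G$-equivariant, since for odd $p$ the $p$-th power map is additive on linear forms in the $x_i$ and $\partial_i$. For (b), raise the equation $P(\bar q_0,\dots,\bar q_n)=0$ to the $p$-th power. By Lemma \ref{bound}, $z_i=v_i^{-1}\sum_j u_{ij}\eta^j$, where the degrees of $v_i,u_{ij}$ are at most a number $d'$ independent of the homomorphism $S\to F$.

Tuples $(v_i,u_{ij})$ of degree at most $d'$ with $v_i\ne0$, satisfying the bracket relations and the equations in (a) or (b), are parametrized by an $S$-scheme $I$ of finite type. Each geometric point of $I$ defines a generically finite map $T^*Y\dashrightarrow\mathbb A^{2n}$, since the bracket relations make the $dz_i$ independent. The degree of this map is a constructible function on $I$: over any integral subscheme of $I$, the family of maps becomes finite locally free after restriction to dense open subsets of source and target. By Chevalley's theorem, the locus where the degree is at most $r$ has constructible image in $\Spec S$. We have shown that this image contains every closed point, so it contains the generic point. As $k$ is algebraically closed, the locus has a $k$-point over the inclusion $S\subset k$.
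\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $q_1,\dots,q_{2n}$ be the images of the standard generators under an isomorphism onto $\Frac(A_n(k))^G$. By Artin's lemma for skew fields \cite{M}, we have $r\le|G|$. Lemma \ref{transfer}(a) gives a standard Poisson field $k(z_1,\dots,z_{2n})\subset k(x,\xi)^G$ of index at most $|G|$ in $k(x,\xi)$. So it equals $k(x,\xi)^G$. If $G\subset GL_n(k)$, the no-name lemma gives $k(x,\xi)^G=k(x)^G(t_1,\dots,t_n)$.

(2) Write $k(X)=k(x_1,\dots,x_n)(\theta)$, where $\theta$ has degree $r$ and satisfies the irreducible equation $P(\theta,x_1,\dots,x_n)=0$. Apply Lemma \ref{transfer}(b) to the images of $\theta,x_i,\partial_i$ in $\Frac(D(Y))$. Then $\theta\mapsto z_0$, $x_i\mapsto z_i$, $\xi_i\mapsto z_{n+i}$ defines an embedding $k(T^*X)\to k(T^*Y)$. It is Poisson, since brackets extend uniquely to algebraic extensions. Its image has degree $r$ over $k(z_1,\dots,z_{2n})$, so it is onto.
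\end{proof}

For Theorem \ref{abelian} we need divisors on a Weyl skew field. In the next three lemmas the ground field is $\bar k$, and modules are left modules unless stated otherwise. Let $d(M)$ denote the Gelfand--Kirillov dimension of a module, that is, the supremum over its finitely generated submodules, with $d(0)=-\infty$. For a finitely generated module $M$ over $A_m=A_m(\bar k)$ we have \cite[Appendix D]{HTT}
\begin{equation}\label{ext}
d(\Ext^i(M,A_m))\le 2m-i,\quad\text{with equality if } i=2m-d(M).
\end{equation}

Let $A\cong A_n(\bar k)$ and $\cD=\Frac(A)$. An $A$-module is torsion if and only if $d(M)\le 2n-1$. Call it \emph{small} if $d(M)\le2n-2$. Let $\cT_A$ be the category of finitely generated torsion modules. In its quotient by the small modules every object has finite length, bounded by the multiplicity. Let $\cP_A$ be the set of isomorphism classes of simple objects of this quotient, and let $\ell_\pi(M)$ be the number of times $\pi\in\cP_A$ occurs in $M$. Taking suprema extends $\ell_\pi$ to an additive function on all torsion modules, with values in $\Z_{\ge0}\cup\{\infty\}$. Finally, put
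$$N=K_1(\cD)/\bar k^\times=\cD^\times/\bar k^\times[\cD^\times,\cD^\times].$$
This group depends only on $\cD$. The next lemma is a form of unique factorization. Divisor groups of this kind were studied for firs by Cohn \cite{C}, and the proof adapts Quillen's argument for filtered rings.

\begin{lemma}\label{ufd}
The assignments $a\mapsto[A/Aa]$ and $[M]\mapsto\sum_\pi\ell_\pi(M)\pi$ give isomorphisms $N\cong K_0(\cT_A)\cong\Z\cP_A$.
\end{lemma}

\begin{proof}
By \cite[Theorems 5 and 7]{Q}, there is an exact localization sequence
$$K_1(A)\to K_1(\cD)\to K_0(\cT_A)\to K_0(A)\to K_0(\cD),$$
and $K_i(A)=K_i(\bar k)$. This gives the first isomorphism. For the second, we must show that small modules have class zero in $K_0(\cT_A)$.

Let $R_j\subset A$ be generated by the first $j$ of the $2n$ standard generators. We show by induction on $j$ that a finitely generated $R_j$-module $M$ with $d(M)\le j-2$ has class zero in $K_0(\cT_{R_j})$. For $j\le1$ we have $M=0$. Otherwise write $R_j=R[t;\delta]$ with $R=R_{j-1}$. Choose a finitely generated $R$-submodule $M_0$ generating $M$, and put $M_i=\sum_{l\le i}t^lM_0$. The maps $t\colon M_i/M_{i-1}\to M_{i+1}/M_i$ are $R$-linear and onto, hence bijective for all large $i$. Fix such an $i$. Then
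$$0\to R_j\otimes_RM_{i-1}\to R_j\otimes_RM_i\to M\to0$$
is exact, where the first map is $f\otimes m\mapsto ft\otimes m-f\otimes tm$. Indeed, with $M$ in place of both $M_{i-1}$ and $M_i$ this is the standard exact sequence of an Ore extension \cite[7.5.2]{MR}, and increasing $i$ does not change the kernel or cokernel of the first map.

Since $d(M_i)\le j-2$, the $R$-module $M_i$ is torsion. So $[M]=[R_j\otimes_R\overline M]$ in $K_0(\cT_{R_j})$, where $\overline M=M_i/M_{i-1}$. The copies $t^l\overline M$, $l\ge0$, in the associated graded module of $M$ show that $d(\overline M)+1\le d(M)$. By induction $[\overline M]=0$ in $K_0(\cT_R)$, and hence $[M]=0$.
\end{proof}

Now let $B\subset\cD$ be a second copy of $A_n(\bar k)$ with $\Frac(B)=\cD$. Then $\cP_A$ and $\cP_B$ are two bases of $N$. We compare them by means of a holonomic bimodule. Such bimodules are suggested in \cite{K}, and the $\Ext$ computation below is related to the bimodule duality of Lauritzen and Thomsen \cite{LT}.

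\begin{lemma}\label{kernel}
There is a nonzero finitely generated $(A,B)$-subbimodule $H\subset\cD$ such that, for all $i\ge0$, the $A$-module $\Tor_i^B(H,M)$ is small whenever $M$ is a small $B$-module. For $i\ge1$ it is small whenever $M$ is a torsion $B$-module.
\end{lemma}

\begin{proof}
Let $C=B\otimes A^{\op}\cong A_{2n}$, and consider the cyclic $C$-module $BA\subset\cD$. By \eqref{ext}, the finitely generated $(A,B)$-bimodule $E=\Ext^{2n}_C(BA,C)$ has $d(E)\le2n$. Inverting the nonzero elements of $B$ turns $C$ into $C'=\cD\otimes A^{\op}$ and $BA$ into $\cD$. So $E\otimes_CC'=\Ext^{2n}_{C'}(\cD,C')$.

Let $a_1,\dots,a_{2n}$ be the standard generators of $A$. The elements $u_l=a_l\otimes1-1\otimes a_l^{\op}$ commute, and their monomials form a left and a right $\cD$-basis of $C'$. Hence their Koszul complex resolves $\cD=C'/\sum C'u_l$, and
$$\Ext^{2n}_{C'}(\cD,C')=C'\Big/\sum u_lC'\cong\cD$$
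as $(A,\cD)$-bimodules, by $f\otimes a^{\op}\mapsto af$. Let $H$ be the image of $E$ in $\cD$. It is nonzero, and $d(H)\le2n$ over $A\otimes B^{\op}$.

Next we recall an estimate going back to Bernstein \cite{B}: if $L$ is an $A_m$-module, then the kernel and cokernel of $x_m$ on $L$ have dimension at most $d(L)-1$ over $A_{m-1}$. To see this, we may assume that $L$ is finitely generated. The submodule $L_0$ of elements killed by a power of $x_m$ equals $\bigoplus_j\partial_m^j\ker(x_m)$. This bounds the kernel and shows that $x_mL_0=L_0$. For the cokernel we may therefore replace $L$ by $L/L_0$, on which $x_m$ is injective. If $(L_j)_{j\ge1}$ is a good filtration, the image of $L_j$ in the cokernel then has dimension at most $\dim L_j-\dim L_{j-1}=O(j^{d(L)-1})$, as required.

Let $b_1,\dots,b_{2n}$ be the standard generators of $B$. The modules $\Tor_i^B(H,M)$ are the Koszul homology of $H\otimes_{\bar k}M$ for the commuting operators
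$$h\otimes m\mapsto hb_l\otimes m-h\otimes b_lm.$$
Here $H\otimes_{\bar k}M$ is a module of dimension at most $2n+d(M)$ over $A\otimes B^{\op}\otimes B\cong A_{3n}$. After a linear symplectic change of generators in $B^{\op}\otimes B$, the operators are $x_{n+1},\dots,x_{3n}$. Applying the estimate $2n$ times gives $d(\Tor_i^B(H,M))\le d(M)$. This proves the first assertion.

We prove the second by descending induction on $i$, the case $i>2n$ being trivial. We may assume that $M$ is finitely generated. The right $B$-module $\Hom_B(M,\cD/B)=\Ext_B^1(M,B)$ is finitely generated, and its generators give an exact sequence
$$0\to M'\to M\to(\cD/B)^e\to M''\to0.$$
The restriction $\Ext^1_B(M,B)\to\Ext^1_B(M',B)$ is zero, so $\Ext^1_B(M',B)$ embeds in $\Ext^2_B(M/M',B)$. By \eqref{ext}, $M'$ is small. Since $\cD$ is flat and $H$ is torsion-free over $B$, we have $\Tor_i^B(H,\cD/B)=0$ for $i\ge1$. Thus $\Tor_i^B(H,M/M')\cong\Tor_{i+1}^B(H,M'')$, which is small by induction. As $\Tor_i^B(H,M')$ is also small, so is $\Tor_i^B(H,M)$.
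\end{proof}

\begin{lemma}\label{positive}
There is a finite set $\Sigma\subset\cP_A$ such that, when any element of $\cP_B$ is expanded in the basis $\cP_A$, all its coefficients outside $\Sigma$ are nonnegative.
\end{lemma}

\begin{proof}
Take $H$ as in Lemma \ref{kernel}, with bimodule generators $h_1,\dots,h_e$, where $h=h_1\ne0$. Put $H_m=\sum_iAh_iB_{\le m}$, where $B_{\le m}$ consists of the elements of degree at most $m$. Let $\Sigma$ be the finite set of elements of $\cP_A$ occurring in $H_1/Ah$. For $m\ge1$, right multiplication by the generators of $B$ exhibits $H_{m+1}/H_m$ as a quotient of $(H_m/H_{m-1})^{2n}$. Hence $\ell_\pi(H/Ah)=0$ for $\pi\notin\Sigma$.

Fix $\pi\notin\Sigma$. Let $0\ne b\in B$, and write $hbh^{-1}=c^{-1}a$ with $a,c\in A$. The module $L=Aah=Achb$ is contained in $Hb$, and
$$\ell_\pi(H/L)=\ell_\pi(A/Aa),\qquad \ell_\pi(Hb/L)=\ell_\pi(H/Ach)=\ell_\pi(A/Ac).$$
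So $\ell_\pi(H/Hb)=\ell_\pi(A/Aa)-\ell_\pi(A/Ac)$. This is the coefficient of $\pi$ in the class of $b$ in $N$.

For $M\in\cT_B$ put $\lambda(M)=\ell_\pi(H\otimes_BM)$. This is finite, because $M$ is a quotient of a finite sum of modules $B/Bb$. By Lemma \ref{kernel}, $\lambda$ is additive. It therefore defines a homomorphism $N=K_0(\cT_B)\to\Z$, which is nonnegative on $\cP_B$. We have just seen that it agrees with the coefficient of $\pi$ on the nonzero elements of $B$, and these generate $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
(1) Let $\Gamma=\mathrm{Gal}(\bar k/k)$, and let $x_1,\dots,x_n$ be a basis of the character lattice $\widehat T$. Then
$$A'=D(T)\otimes_k\bar k=A[x_1^{-1},\dots,x_n^{-1}],$$
where $A=A_n(\bar k)$. The group $\Gamma$ acts on $\cD=\Frac(D(T))\otimes_k\bar k=\Frac(A)$ and preserves $A'$. By hypothesis it also preserves a subalgebra $B\cong A_n(\bar k)$ with $\Frac(B)=\cD$. So it acts on $N$, with open stabilizers, and permutes $\cP_B$.

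The modules $A/Ax_i$ have multiplicity one and distinct characteristic varieties, so they define distinct elements $\pi_i\in\cP_A$. Thus $\widehat T$ embeds equivariantly in $N$ as the span of the $\pi_i$. A finitely generated $A$-module killed by localization to $A'$ has a finite filtration whose factors are quotients of the $A/Ax_i$. It follows that
$$K_0(\cT_{A'})=N/\widehat T=\Z\cP',\qquad \cP'=\cP_A\setminus\{\pi_1,\dots,\pi_n\}.$$
The identification is induced by $a\mapsto[A'/A'a]$, so it is equivariant. The classes of modules in $K_0(\cT_{A'})$ form the free commutative monoid on $\cP'$. Since $\Gamma$ preserves this monoid, it permutes the basis $\cP'$ of $N/\widehat T$.

Choose $\Sigma\subset\cP_A$ as in Lemma \ref{positive}, enlarged to contain the $\pi_i$. Choose $\Sigma'\subset\cP_B$ by the same lemma with $A$ and $B$ interchanged. Enlarge $\Sigma'$, keeping it finite, so that it is $\Gamma$-stable and $\Sigma\subset\Z\Sigma'$. For $\pi'\in\Sigma'$ write
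$$\pi'=\sigma+\sum_{\pi\in\cP_A\setminus\Sigma}m_\pi\pi,\qquad \sigma\in\Z\Sigma,\quad m_\pi\ge0.$$
Then $\sum m_\pi\pi\in\Z\Sigma'$. Every $\pi$ has nonnegative $\cP_B$-coefficients outside $\Sigma'$, so these coefficients cannot cancel. Hence every $\pi$ with $m_\pi>0$ lies in $\Z\Sigma'$. This shows that $\Z\Sigma'$ is spanned by a subset of $\cP_A$ containing the $\pi_i$.

Consequently $\Z\Sigma'/\widehat T$ is a $\Gamma$-stable subgroup of $N/\widehat T$ spanned by a finite subset $\Sigma''\subset\cP'$. We obtain an exact sequence
$$0\to\widehat T\to\Z\Sigma'\to\Z\Sigma''\to0$$
in which the last two terms are permutation lattices. Dually, $T=T_1/T_2$ with $T_1,T_2$ quasi-split tori. Such tori are rational, and $T_1$ is birational to $T\times T_2$ by Hilbert's Theorem 90. So $T$ is stably rational.

(2) Since $k[G]$ is a product of fields, $V$ is a direct sum of finite extensions $L_i$ of $k$, on which $G$ acts through $L_i^\times$. The torus $T_0=\prod_iR_{L_i/k}\mathbb G_m$ is open in $V$, and $G\subset T_0(k)$ acts on it by translations. So $k(V)^G$ is the function field of the torus $T_0/G$. Now apply \eqref{invariants} and (1).

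(3) For the regular representation of a finite abelian group, $k(V)^G$ is rational if and only if it is stably rational \cite[Main Theorem and Remark 5.7]{L}. Together with (2), this gives one implication. The other is the theorem of \cite{FS}, which follows from \eqref{invariants}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{almost}]
The first assertion follows from Theorems \ref{main}(1) and \ref{abelian}(2). For the second, note that every faithful representation $V$ contains a faithful multiplicity-free subrepresentation $V_0$. There are finitely many such $V_0$ up to isomorphism, and each $k(V_0)^G$ is stably rational. By the no-name lemma, $k(V)^G$ is rational as soon as $\dim V$ exceeds a bound depending only on $G$ and $k$. For such $V$ the noncommutative problem also has a positive answer, by \eqref{invariants}.
\end{proof}

\end{document}
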